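# The Complexity of the Cohomology of Nilpotent Lie Algebras and Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the complexity of computing the Betti numbers of a nilpotent Lie algebra from its structure constants. The problem is PSPACE-complete. Even deciding whether one Betti number of a 2-step nilpotent Lie algebra is odd is PSPACE-complete, over $\mathbb Q$ and over every $\mathbb F_p$. The same follows for compact 2-step nilmanifolds. This answers a question of Aldi, Gharibian and Rudolph.

The construction has three further consequences. Computing the Betti numbers of an elliptic space from its minimal model, which was known to be NP-hard, is PSPACE-complete. For each prime $p$, computing the mod $p$ cohomology of a finite $p$-group of class two, given by generating permutations, is PSPACE-complete. For solvable Lie algebras, deciding whether a given cohomology group is nonzero is PSPACE-complete, and it is QMA-complete when the Laplacian is promised to have an inverse polynomial gap.

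## 1. Introduction

The cohomology of a Lie algebra $\mathfrak g$ is that of an explicit differential on the exterior algebra of its dual. It is therefore computable by linear algebra, but the matrices have size exponential in $\dim\mathfrak g$. The purpose of this paper is to determine how hard the computation is. We concentrate on 2-step nilpotent algebras, which are the simplest nonabelian ones.

We first review the earlier work. In rational homotopy theory, Anick [3] showed that computing rational homotopy groups is #P-hard. Lechuga and Murillo [18] encoded graph colouring in Sullivan algebras, and Garvín and Lechuga [12] proved that computing the Betti numbers of an elliptic space from its minimal model is NP-hard. Amann [2] obtained the corresponding statements for cup-length and category.

A second line of work treats a differential as a supercharge, whose cohomology is the space of zero energy states. Cade and Crichigno [5] showed that the cohomology problem for local supercharges is $\mathrm{QMA}_1$-hard; see Wang [23] for recent refinements. Crichigno and Kohler [7], King and Kohler [16], Rudolph [22] and Hayakawa [14] treated clique complexes. In particular, deciding whether a clique complex has homology in a given degree is PSPACE-complete [22].

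The closest earlier result is due to Aldi, Gharibian and Rudolph [1]. They consider the *basic cohomology* of a 2-step nilpotent Lie algebra, which is the image of the cohomology of its abelianization. They prove that deciding its nonvanishing is PSPACE-complete over $\mathbb Q$, and QMA-complete under a gap promise. Their first open question asks for the complexity of the full Betti numbers, or equivalently of the de Rham Betti numbers of a compact 2-step nilmanifold. They also ask for the complexity of basic cohomology over finite fields.

These PSPACE-hardness proofs produce a (co)homology group which vanishes exactly on the negative instances. This cannot be done with the full cohomology of a nilpotent Lie algebra $\mathfrak n$, because $H^k(\mathfrak n)\neq0$ for all $0\le k\le\dim\mathfrak n$ by Dixmier [8]. Any class that encodes a computation is accompanied by many others. We arrange that the number of these other classes is even, without computing it. The results are:

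- Deciding whether $b_k(\mathfrak n)$ is odd is PSPACE-complete for 2-step nilpotent Lie algebras, and hence for nilmanifolds (Theorem 5.1). The finite field question of [1] is also answered (Corollary 5.2).
- The same parity problem is PSPACE-complete for elliptic spaces (Theorem 5.3) and for finite $p$-groups of class two (Theorem 5.5).
- Deciding whether $H^k(\mathfrak g)\ne0$ is PSPACE-complete for solvable Lie algebras, and QMA-complete with a gap (Theorem 6.2).

Section 2 describes the construction informally. Section 3 defines it and calculates the relevant part of its cohomology. Section 4 encodes circuits in it. Sections 5 and 6 prove the completeness theorems, and Section 7 discusses the results. The upper bounds are standard and are given in the Appendix.

The following conventions are used throughout:

- $\mathbb K$ is a field, $V^\vee$ is the dual of a vector space $V$, and $*$ denotes the Hilbert adjoint.
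- $H^k(\mathfrak g)$ is the cohomology of $\Lambda\mathfrak g^\vee$ with respect to the odd derivation $Q$ given on $\alpha\in\mathfrak g^\vee$ by $(Q\alpha)(u,v)=\alpha([u,v])$. Its dimension is $b_k(\mathfrak g)$.
- A Lie algebra is input by its structure constants. Degrees and primes are input in unary.
- Completeness of a decision problem refers to polynomial time many-one reductions.

## 2. Heuristics

This section is informal, and no proof depends on it.

Consider $n$ cells arranged in a circle. Each cell holds a letter, and a head with finitely many states travels around the circle rewriting the letters. We use one kind of odd generator for a letter in a cell, and a second for a head in front of a cell. A third kind represents a head bound to a letter. The differential splits a bound pair in two ways, giving the situation before the rewriting minus the situation after it.

Suppose there is one letter in each cell and a single head. A cocycle is then a history of the machine which closes up on itself. This is a periodic form of the history states of Feynman and Kitaev [17]. The use of a block of odd generators for each cell is as in [1].

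The exterior algebra also contains states with empty cells, with several letters in a cell, or with several heads. These are handled as follows.

1. If $n$ is a power of two, rotating the circle shows that the states in which some but not all cells are empty contribute an even number of classes.
2. In degree $n$, a state with no empty cell has exactly one generator in each cell.
3. Among these states there is no cocycle with two or more heads. If all heads but one are held fixed, the remaining head is blocked before it completes the circle.

The states with no letters, or with no head, can be counted directly. So the parity of $b_n$ detects the closed histories.

## 3. General Structures

### 3.1 Set-up

Let $n\ge2$, let $S$ and $A$ be nonzero finite dimensional vector spaces over $\mathbb K$ with fixed bases, and let $M\in\operatorname{End}(S\otimes A)$. For $i=1,\dots,n$ let $S_i$, $A_i$, $Z_i$ be copies of $S$, $A$, $S\otimes A$. We read $i$ modulo $n$, and indicate the copy of a vector by the subscript $i$. Put
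$$X:=\bigoplus_i(S_i\oplus A_i),\qquad Z:=\bigoplus_iZ_i,\qquad E_i:=A_i\oplus Z_i .$$
Define a linear map $\beta:Z\to X\otimes X$ by
$$\beta\big((s\otimes a)_i\big):=s_i\otimes a_i-\sum s'_{i+1}\otimes a'_i,\qquad\text{where}\quad M(s\otimes a)=\sum s'\otimes a'. \tag{3.1}$$
Let $B:X^\vee\times X^\vee\to Z^\vee$ be the transposed bilinear map.

**Definition 3.1.** The Lie algebra $\mathfrak n$ and the group $G$ of the data $(n,S,A,M)$ both have underlying set $X^\vee\oplus Z^\vee$, with
$$[(x,z),(x',z')]:=\big(0,\,B(x,x')-B(x',x)\big),$$
$$(x,z)(x',z'):=\big(x+x',\,z+z'+B(x,x')\big).$$

Both are 2-step nilpotent. The cochain complex of $\mathfrak n$ is $\mathcal F:=\Lambda(X\oplus Z)$. We have $QX=0$, and for $\zeta\in Z$ the element $Q\zeta$ is the image of $\beta\zeta$ in $\Lambda^2X$.

We use $n+1$ number operators on $\mathcal F$. For $1\le i\le n$, let $N_i$ count the factors of a monomial which lie in $E_i$. Let $N_0$ count the factors which lie in $Z$ or in some $S_i$. These operators are even derivations, and they commute with $Q$ by (3.1). Denote by $\mathcal F_{\mathbf 1}$ the subcomplex on which $N_0=N_1=\dots=N_n=1$.

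### 3.2 Supports

Let $f$ be a linear map of $X\oplus Z$ which preserves $X$ and $Z$ and satisfies $\beta f=(f\otimes f)\beta$. Its transpose is an endomorphism of both $\mathfrak n$ and $G$, so $f$ acts on their cohomology. By (3.1), this applies to:

- the projection $r_i$, which is zero on $E_i$ and the identity on all other summands;
- the rotation $\rho$, which replaces each subscript $i$ by $i+1$;
- the scaling $\theta_t:=t_0^{N_0}t_1^{N_1}\cdots t_n^{N_n}$, for $t\in(\mathbb K^\times)^{n+1}$.

The $r_i$ commute with each other and with the scalings, and $\rho r_i\rho^{-1}=r_{i+1}$.

Let $H$ be a vector space on which these maps act. For $I\subset\{1,\dots,n\}$ let $H_I$ be the range of the projection
$$\prod_{i\in I}(1-r_i)\prod_{i\notin I}r_i .$$
We write $H_{\rm full}$ when $I=\{1,\dots,n\}$. For example, $\mathcal F_I$ is spanned by the monomials which have a factor in $E_i$ exactly when $i\in I$.

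**Lemma 3.2.** *If $n$ is a power of two and $H$ is finite dimensional, then*
$$\dim H\equiv\dim H_\emptyset+\dim H_{\rm full}\pmod 2 .$$

**Proof.** We have $H=\bigoplus_IH_I$, and $\rho$ maps $H_I$ isomorphically onto $H_{I+1}$. The size of the rotation orbit of $I$ divides $n$. It is therefore even unless $I+1=I$, which holds only for the empty set and the full set. ∎

The spaces $H_I$ are cross effects in the sense of Eilenberg and Mac Lane [9]. The orbit count is the one used by Rivest and Vuillemin [21].

### 3.3 Cohomology with full support

Let $\mathcal H:=S\otimes A^{\otimes n}$. Let $M_i$ be the operator $M$ acting on $S$ and the $i$-th factor $A$. Define the shift $\sigma$ and the *transfer operator* $T$ on $\mathcal H$ by
$$\sigma(s\otimes a^1\otimes\dots\otimes a^n):=s\otimes a^2\otimes\dots\otimes a^n\otimes a^1,\qquad T:=\sigma M_1 .$$
Note that $\sigma^n=1$ and $M_i=\sigma^{1-i}M_1\sigma^{i-1}$. Finally, define
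$$D:\mathcal H^{\oplus n}\to\mathcal H^{\oplus n},\qquad (D\chi)_i:=\chi_i-T\chi_{i-1}. \tag{3.2}$$

**Proposition 3.3.** *We have:*

*(i) $\mathcal F_{\rm full}$ is zero in degrees below $n$, and in degree $n$ it is $E_1E_2\cdots E_n$.*

*(ii) $\mathcal F_{\mathbf 1}$ is concentrated in degrees $n$ and $n+1$, and it is isomorphic to the two-term complex $D$. The isomorphism matches the monomial basis with the tensor basis, up to signs.*

*(iii) $\ker D\cong\ker(1-T^n)$.*

*(iv) The kernel of $Q$ on $E_1\cdots E_n$ is $A_1\cdots A_n\oplus H^n(\mathcal F_{\mathbf 1})$. Hence*
$$\dim H^n(\mathfrak n)_{\rm full}=(\dim A)^n+\dim\ker(1-T^n).$$

**Proof.** (i): A monomial of $\mathcal F_{\rm full}$ has at least one factor in each $E_i$.

For the other parts we write out $Q$ on $E_1\cdots E_n$. Let $e_j\in E_j$ for each $j$. The term of $Q(e_1\cdots e_n)$ in which $e_i$ is differentiated has the sign $(-1)^{i-1}$. Moving the new factor from $S_i$ or $S_{i+1}$ to the front gives a second sign $(-1)^{i-1}$, and the two cancel.

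For $J\subset\{1,\dots,n\}$, let $W_J\subset E_1\cdots E_n$ be the summand with $Z_j$ in the places $j\in J$ and $A_j$ in the others. For $i\notin K$ define
$$\alpha_i,\ \mu_i:\ W_{K\cup\{i\}}\to S\otimes W_K$$
as follows. The map $\alpha_i$ replaces the factor $(s\otimes a)_i$ by $a_i$ and puts $s$ in front. The map $\mu_i$ first applies $M$ to that factor and then applies $\alpha_i$. Note that $\alpha_i$ is bijective.

Let $\psi=\sum_J\psi_J$ with $\psi_J\in W_J$. By (3.1), the component of $Q\psi$ in $S_iW_K\cong S\otimes W_K$ is, for $i\notin K$,
$$\begin{cases}\alpha_i\psi_{K\cup\{i\}}&\text{if } i-1\in K,\\[2pt] \alpha_i\psi_{K\cup\{i\}}-\mu_{i-1}\psi_{K\cup\{i-1\}}&\text{if } i-1\notin K.\end{cases} \tag{3.3}$$

(ii): A monomial of $\mathcal F_{\mathbf 1}$ has exactly one factor in each $E_i$. As $N_0=1$, either exactly one of these lies in $Z$ and there is no further factor, or none lies in $Z$ and there is one further factor in some $S_i$. So $\mathcal F_{\mathbf 1}$ is the complex
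$$\bigoplus_iW_{\{i\}}\longrightarrow\bigoplus_iS_iW_\emptyset .$$
Put $\phi_i:=\alpha_i\psi_{\{i\}}\in S\otimes W_\emptyset=\mathcal H$. By (3.3) with $K=\emptyset$, the $i$-th component of $Q\psi$ is $\phi_i-M_{i-1}\phi_{i-1}$. With $\chi_i:=\sigma^{i-1}\phi_i$ we get
$$\sigma^{i-1}(\phi_i-M_{i-1}\phi_{i-1})=\chi_i-\sigma M_1\chi_{i-1}=(D\chi)_i .$$
The maps $\alpha_i$ and $\sigma$ send basis vectors to basis vectors, so this proves (ii).

(iii): A vector $\chi\in\ker D$ is determined by $\chi_1$, and the only condition on $\chi_1$ is $T^n\chi_1=\chi_1$.

(iv): Let $Q\psi=0$ and fix $K\ne\emptyset$. We show that $\psi_{K\cup\{i\}}=0$ for all $i\notin K$, by induction on the least $d\geq1$ with $i-d\in K$. If $d=1$, this follows from the first line of (3.3) and the injectivity of $\alpha_i$. If $d>1$, then $\psi_{K\cup\{i-1\}}=0$ by induction, and we use the second line.

Thus $\psi_J=0$ whenever $|J|\ge2$. Since $Q$ vanishes on $W_\emptyset=A_1\cdots A_n$, the kernel is as stated. By (i) there are no coboundaries of full support in degree $n$, so the dimension follows from (ii) and (iii). ∎

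**Theorem 3.4.** *If $n$ is a power of two, then*
$$b_n(\mathfrak n)\equiv\dim S+\dim A+\dim\ker(1-T^n)\pmod 2 .$$

**Proof.** We have $\mathcal F_\emptyset=\Lambda(\bigoplus_iS_i)$, on which $Q=0$. Its Poincaré polynomial is
$$(1+u)^{n\dim S}\equiv(1+u^n)^{\dim S}\pmod 2,$$
so $\dim H^n(\mathfrak n)_\emptyset\equiv\dim S$. Now apply Lemma 3.2 and Proposition 3.3 (iv). ∎

**Example 3.5.** Let $n=2$, $S=A=\mathbb K$ and $M=q\in\mathbb K$. Then
$$Qz_1=(s_1-qs_2)a_1,\qquad Qz_2=(s_2-qs_1)a_2 .$$
If $q^2\ne1$, then $\mathfrak n$ is the sum of two 3-dimensional Heisenberg algebras and $b_2=8$. If $q^2=1$, then $b_2=9$. This agrees with the theorem, as $T^2=q^2$.

## 4. Circuits

We now choose the data so that $\ker(1-T^n)$ records the outcome of a computation. From here on $A=\mathbb K^2$, with basis indexed by $\{0,1\}$.

A *gate* is a linear operator on a tensor power of $A$ which acts on at most three factors. It need not be invertible. A *circuit* is a product of gates, given as a list. An operator is *classical* if it sends each basis vector to a basis vector or to zero.

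### 4.1 The transfer operator of a circuit

**Lemma 4.1.** *Let $n\ge2$ and let $U$ be a circuit on $A^{\otimes(n+3)}$. In polynomial time one can construct an integer $L$ and data $(n,S,A,M)$ with $\dim S=8L$ such that:*

*(i) Every matrix entry of $M$ is $0$, $1$ or an entry of a gate. If the gates are classical, so is $M$.*

*(ii) $\ker(1-T^n)\cong\ker(1-U^n)$.*

*(iii) If $\mathbb K\subset\mathbb C$ and the gates are contractions, then $\|T\|\le1$ and $\|T^{2L}\|\le\|U\|$. Here the tensor bases are taken to be orthonormal.*

**Proof.** Write $A^{\otimes(n+3)}=R\otimes A^{\otimes n}$ with $R:=A^{\otimes3}$. Call the last $n$ factors cells, and let $\sigma$ shift them as before. A *step* is an operator $\sigma m$, where $m\in\operatorname{End}(R\otimes A)$ acts on $R$ and the first cell.

The operator $m$ acting on $R$ and the $i$-th cell equals $\sigma^{n-i}(\sigma m)\sigma^{i-1}$, a product of exactly $n$ steps. This applies to any gate on $R$, and to the transposition of a factor of $R$ with any other factor. An arbitrary transposition is a product of at most three of these. Each gate of $U$ is a gate on $R$ conjugated by a permutation of the factors, and $\sigma^{-1}$ is also such a permutation.

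Hence $\sigma^{-1}U$ is a product of polynomially many steps, their number being a multiple of $n$. One more step $\sigma$ gives
$$U=(\sigma m_{L-1})\cdots(\sigma m_1)(\sigma m_0),\qquad L\equiv1\pmod n, \tag{4.1}$$
where each $m_t$ is the identity, a transposition, or one of the given gates acting on $R$.

Let $S:=\mathbb K^L\otimes R$, where $\mathbb K^L$ has basis $(e_t)$ indexed modulo $L$. Define $M(e_t\otimes v):=e_{t+1}\otimes m_tv$ for $v\in R\otimes A$. Then
$$T(e_t\otimes v)=e_{t+1}\otimes\sigma m_tv,\qquad v\in R\otimes A^{\otimes n}.$$

(i): This is clear from the list of possible $m_t$.

(ii): The operator $T^n$ maps the summand with index $t$ to the summand with index $t+n$. Since $n$ is prime to $L$, a fixed vector of $T^n$ is determined by its component $e_0\otimes v$. By (4.1) we have $T^{nL}(e_0\otimes v)=e_0\otimes U^nv$, so $U^nv=v$. Conversely, if $U^nv=v$, then $\sum_{j=0}^{L-1}T^{nj}(e_0\otimes v)$ is a fixed vector of $T^n$ with this component.

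(iii): The operator $T$ maps mutually orthogonal summands to mutually orthogonal summands by contractions, so $\|T\|\le1$. The operator $T^{2L}$ preserves each summand and acts there by a product of $2L$ consecutive steps. Any such product contains the block (4.1). ∎

### 4.2 Polynomial space computations

**Lemma 4.2.** *Let $\mathcal L\in\mathrm{PSPACE}$. From a word $w$ one can construct, in polynomial time, a power of two $n\ge2$ and a circuit $U$ of classical gates on $A^{\otimes(n+3)}$ such that, over every field,*
$$\dim\ker(1-U^n)=\begin{cases}1&\text{if } w\in\mathcal L,\\0&\text{if } w\notin\mathcal L.\end{cases}$$

**Proof.** Take a deterministic machine which decides $\mathcal L$ in polynomial space. Encode its configurations on input $w$ by strings of $m\geq1$ bits, where $m$ is polynomial in $|w|$. Let $c_0$ be the initial configuration. Let $g$ be the successor map, defined to fix halting configurations and invalid strings. Then $w\in\mathcal L$ if and only if $g^{2^m}(c_0)$ is accepting.

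On pairs $(c,t)$, with $c\in\{0,1\}^m$ and $t$ an integer of $m+1$ bits, define a partial map by
$$F(c,t):=\begin{cases}(g(c),t+1)&\text{if } t<2^m,\\ (c_0,0)&\text{if } t=2^m\text{ and } c\text{ is accepting},\end{cases}$$
leaving $F$ undefined otherwise. The first case increases $t$, so every cycle of $F$ passes through $(c_0,0)$. Hence $F$ has no cycle if $w\notin\mathcal L$. If $w\in\mathcal L$ it has exactly one cycle, and this has odd length $2^m+1$.

A Boolean circuit of polynomial size and fan-in two, constructible from $w$, computes $F$ together with a bit which says whether $F$ is defined. Choose a power of two $n$ of polynomial size so that $n+3$ bits hold $(c,t)$ and one scratch bit for each Boolean gate. Regard any remaining bits as scratch bits too. Let $U$ perform these operations in order:

1. Overwrite the scratch bit of each Boolean gate by the value of that gate.
2. Send the basis vector to zero if $F$ is undefined.
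3. Overwrite $(c,t)$ by the output.
4. Set all scratch bits to $0$.

Each operation is a product of classical gates. So $U$ sends the basis vector $(c,t,y)$ to $(F(c,t),0)$, or to zero if $F(c,t)$ is undefined.

A fixed vector of $U^n$ lies in the range of every power of $U$, and hence in the span of the periodic basis vectors. This span is zero if $w\notin\mathcal L$. If $w\in\mathcal L$, then $U$ permutes these basis vectors in a single cycle of odd length. As $n$ is a power of two, so does $U^n$. Its fixed space is therefore one dimensional. ∎

Combining the two lemmas with Proposition 3.3 (iii) gives the data used in the rest of the paper.

**Corollary 4.3.** *Let $\mathcal L\in\mathrm{PSPACE}$. From a word $w$ one can construct, in polynomial time, data $(n,S,A,M)$ such that:*

*(i) $n$ is a power of two, $\dim S$ and $\dim A$ are even, and $M$ is classical.*

*(ii) Over every field, $\dim\ker D=\dim\ker(1-T^n)$ equals $1$ if $w\in\mathcal L$ and $0$ otherwise.*

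## 5. Nilpotent Lie Algebras, Elliptic Spaces and Finite Groups

The upper bounds in this section all follow from Lemma A.1, so the proofs treat only hardness.

### 5.1 Lie algebras and nilmanifolds

**Theorem 5.1.** *Let $\mathbb K$ be $\mathbb Q$ or $\mathbb F_p$.*

*(i) The Betti numbers of a Lie algebra over $\mathbb K$ are computable in polynomial space.*

*(ii) Given a 2-step nilpotent Lie algebra $\mathfrak n$ over $\mathbb K$ and an integer $k$, it is PSPACE-complete to decide whether $b_k(\mathfrak n)$ is odd. This remains true when all structure constants lie in $\{0,1,-1\}$.*

*(iii) The same holds for the de Rham Betti numbers of a compact 2-step nilmanifold, given by the structure constants of its rational Lie algebra.*

**Proof.** (ii): Let $\mathfrak n$ be the Lie algebra of the data in Corollary 4.3. Its dimension is $n(24L+2)$, which is polynomial in $|w|$. Since $M$ is classical, (3.1) shows that its structure constants lie in $\{0,1,-1\}$. By Theorem 3.4, $b_n(\mathfrak n)$ is odd if and only if $w\in\mathcal L$.

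(iii): Take $\mathbb K=\mathbb R$ in Definition 3.1. The group $G$ is then simply connected with Lie algebra $\mathfrak n$, and its integer points form a cocompact lattice $\Gamma$. Nomizu's theorem [20] states that $H^k_{dR}(\Gamma\backslash G)\cong H^k(\mathfrak n)$ for any cocompact lattice in a simply connected nilpotent Lie group. Betti numbers do not change under extension of scalars, so (iii) follows. ∎

**Corollary 5.2.** *Over every $\mathbb F_p$, it is PSPACE-complete to decide whether a 2-step nilpotent Lie algebra has nonzero basic cohomology in a given degree.*

**Proof.** Start with the data of Corollary 4.3. Enlarge $Z$ by generators whose differentials form bases of $\Lambda^2(\bigoplus_iS_i)$ and of each $\Lambda^2A_i$. By (3.1), $Q$ is injective on the enlarged $Z$, so $X$ is the dual of the abelianization. The basic cohomology is therefore $\Lambda X$ modulo the ideal generated by $QZ$.

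In degree $n+1$ the new relations leave only $\bigoplus_iS_iW_\emptyset$. The old relations divide this by $Q(\bigoplus_iW_{\{i\}})$. So the basic cohomology in degree $n+1$ is $\operatorname{coker}D$, which has the same dimension as $\ker D$. ∎

### 5.2 Elliptic spaces

A simply connected space is *elliptic* if its rational homotopy and rational cohomology are both finite dimensional. We input such a space by the generators and differential of its minimal Sullivan model [11].

**Theorem 5.3.** *The Betti numbers of an elliptic space are computable in polynomial space, and deciding whether a given one is odd is PSPACE-complete. This remains true for spaces whose rational homotopy is concentrated in degrees $3$ and $5$.*

**Proof.** Take the data of Corollary 4.3, and regrade $\mathcal F$ by putting $X$ in degree $3$ and $Z$ in degree $5$. The generators remain odd, and $Q$ has degree one. So $\mathcal F$ is now a finite dimensional minimal Sullivan algebra, and hence the minimal model of an elliptic space. The maps $r_i$ and $\rho$ preserve the new grading.

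Consider the degree $k=3n+2$. There $\mathcal F_\emptyset$ vanishes, since all its degrees are multiples of $3$. A monomial of full support with $\ell$ factors, of which $j$ lie in $Z$, has degree $3\ell+2j$, and $\ell\ge n$. This degree is never $3n+1$, and it is $3n+2$ only for $\ell=n$ and $j=1$. Hence $H^k(\mathcal F)_{\rm full}\cong\ker D$ by Proposition 3.3 (ii). By Lemma 3.2, $\dim H^k(\mathcal F)$ is odd if and only if $w\in\mathcal L$. ∎

### 5.3 Finite groups

Let $\mathbb K=\mathbb F_p$. Then $G$ is a finite $p$-group of class two. The group
$$\Theta:=\{t\in(\mathbb F_p^\times)^{n+1}\mid t_0t_1\cdots t_n=1\}$$
acts faithfully on $G$ by the transposes of the scalings $\theta_t$. All group cohomology below has coefficients in $\mathbb F_p$.

**Proposition 5.4.** *We have:*

*(i) $\dim H^n(G)_{\rm full}=(\dim A)^n+\dim\ker D$.*

*(ii) If $n$ is a power of two, then $\dim H^n(G)\equiv\dim S+\dim A+\dim\ker D\pmod2$.*

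*(iii) If $p>n+1$, then $H^n(G\rtimes\Theta)\cong\ker D$.*

**Proof.** We use the Lyndon–Hochschild–Serre spectral sequence $(\mathcal E_r,d_r)$ of the central extension $Z^\vee\to G\to X^\vee$ (cf. [10], Chapter 7). It is multiplicative and natural, and
$$\mathcal E_2^{a,b}=H^a(X^\vee)\otimes H^b(Z^\vee).$$
The differential $d_2$ vanishes on $\mathcal E_2^{1,0}=X$. Up to an overall sign, it sends $\zeta\in\mathcal E_2^{0,1}=Z$ to the class of the cocycle $\zeta\circ B$. This class is the image of $\beta\zeta$ under the cup product.

(i): The projections $r_i$ act on the spectral sequence. So its part of full support is a direct summand which converges to $H^\bullet(G)_{\rm full}$. By the Künneth formula,
$$(\mathcal E_2)_{\rm full}=H^\bullet\Big(\bigoplus_iS_i^\vee\Big)\otimes\bigotimes_{i=1}^nH^{>0}(E_i^\vee).$$
This vanishes in total degrees below $n$, and in total degree $n$ it is $E_1\cdots E_n$.

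There the derivation $d_2$ takes values in $(\bigoplus_iS_i)E_1\cdots E_n$, and it is given by the same formula as $\pm Q$. This also holds for $p=2$, because the products involved contain at most one class from each Künneth factor. By Proposition 3.3 (iv), the part of $(\mathcal E_3)_{\rm full}$ of total degree $n$ consists of $A_1\cdots A_n$ in the row $b=0$ and a copy of $\ker D$ in the row $b=1$.

For $r\ge3$, the differential $d_r$ vanishes on these two rows. No differential enters them, since total degree $n-1$ is zero. This proves (i).

(ii): The product of all the $r_i$ corresponds to a retraction of $G$ onto the elementary abelian subgroup $\bigoplus_iS_i^\vee$. So $H^\bullet(G)_\emptyset$ has Poincaré series
$$(1-u)^{-n\dim S}\equiv(1-u^n)^{-\dim S}\pmod 2 .$$
The coefficient of $u^n$ is congruent to $\dim S$. Now apply (i) and Lemma 3.2.

(iii): The order of $\Theta$ is prime to $p$. Hence $H^n(G\rtimes\Theta)=H^n(G)^\Theta$, and we may take invariants throughout the spectral sequence.

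As $p$ is odd, $\mathcal E_2$ is the tensor product of the exterior algebra on $X\oplus Z$ with the polynomial algebra on the Bocksteins of these classes. A Bockstein has degree two and scales in the same way as the class it comes from. So $\theta_t$ multiplies a monomial of total degree $n$ by $t_0^{\lambda_0}\cdots t_n^{\lambda_n}$, where the $\lambda_i$ are not all zero and
$$0\le\lambda_i\le n<p-1,\qquad \lambda_1+\dots+\lambda_n\le n .$$
This character is trivial on $\Theta$ exactly when all the $\lambda_i$ are congruent modulo $p-1$. The first inequality then makes them equal, and the second makes them all equal to $1$.

The invariants of total degree $n$ are therefore the row $b=1$ of the part of full support. By the proof of (i), this row contributes $\ker D$. ∎

**Theorem 5.5.** *Let finite groups be given by generating permutations.*

*(i) The number $\dim H^k(G;\mathbb F_p)$ is computable in polynomial space.*

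*(ii) For each fixed prime $p$, deciding whether this number is odd is PSPACE-complete, even for $p$-groups of class two.*

*(iii) With $p$ part of the input, deciding whether $H^k(G;\mathbb F_p)\neq0$ is PSPACE-complete, even for solvable groups.*

**Proof.** Apply Proposition 5.4 to the data of Corollary 4.3. For (iii), choose a prime with $n+1<p\le2n+2$. It remains to represent $G$ and $G\rtimes\Theta$ by permutations of polynomially many points.

The group $G\rtimes\Theta$ acts faithfully on the set $G$ by left translations and scalings. Regard the basis vectors of $X$ and $Z$ as coordinate functions on $G$. Since $M$ is classical, a basis vector $\zeta\in Z$ has $\beta\zeta=\sum_j\pm x_j\otimes y_j$, with at most two terms and with $x_j,y_j$ basis vectors of $X$. For $g,h\in G$ and $y\in X$ we have
$$y(gh)=y(g)+y(h),\qquad \zeta(gh)=\zeta(g)+\zeta(h)+\sum_j\pm x_j(g)y_j(h).$$
So $G\rtimes\Theta$ permutes the fibres of each coordinate $y$, and also the at most $p^3$ fibres of each map $(\zeta,(y_j)_j)$. These fibres separate the points of $G$, so the action on them is faithful. It has degree at most $p^3\dim\mathfrak n$, and the displayed formulas give it explicitly. ∎

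## 6. Solvable Lie Algebras and the Laplacian

For solvable Lie algebras the unwanted classes can be removed altogether. Let the data $(n,S,A,M)$ be rational, and consider the commuting operators
$$C_i:=N_i-N_0,\qquad i=1,\dots,n .$$
Adjoin to $\mathcal F$ generators $\eta_1,\dots,\eta_n$ of degree one, on which $Q$ and the $C_i$ vanish, and put
$$\widehat Q:=Q+\sum_{i=1}^n\eta_iC_i .$$
This is an odd derivation of degree one. We have $\widehat Q^2=0$, because the $C_i$ commute with each other and with $Q$. So $\widehat Q$ is the differential of a Lie algebra $\mathfrak g$. This algebra is solvable, since it contains $\mathfrak n$ as an ideal with abelian quotient. The new structure constants lie in $\{0,1,-1\}$.

For any rational Lie algebra with a given basis, we extend scalars to $\mathbb C$ and declare the monomials orthonormal. The *Laplacian* is $\Delta:=QQ^*+Q^*Q$. The Hodge decomposition
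$$\operatorname{ran}Q\oplus\ker\Delta\oplus\operatorname{ran}Q^*$$
of the cochain space identifies the cohomology with $\ker\Delta$.

The sum $\sum_i\eta_iC_i$ is the BRST charge of the abelian constraints $C_i$. Part (i) below uses the standard calculation of its Laplacian; see van Holten [15] and Costello [6, Section 2.5.2].

**Lemma 6.1.** *Let $\Delta$ and $\widehat\Delta$ be the Laplacians of $\mathfrak n$ and $\mathfrak g$. Then:*

*(i) $\widehat\Delta=\Delta+\sum_iC_i^2$.*

*(ii) In degree $n+1$, the operator $\widehat\Delta$ is unitarily equivalent to the direct sum of $n$ copies of $D^*D$, one copy of $DD^*$, and an operator which is at least $1$.*

*(iii) $b_{n+1}(\mathfrak g)=(n+1)\dim\ker D$.*

**Proof.** (i): Each $C_i$ is self-adjoint, so it commutes with $Q^*$ as well as with $Q$. The operators $\eta_i$ and $\eta_i^*$ anticommute with $Q$ and $Q^*$, so the cross terms cancel. The relation $\eta_i\eta_j^*+\eta_j^*\eta_i=\delta_{ij}$ then gives the formula.

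(ii): The $C_i$ commute with $\Delta$ and have integer eigenvalues. By (i), $\widehat\Delta\ge1$ on the orthogonal complement of their common kernel. This kernel is spanned by the monomials on which $N_0,\dots,N_n$ take a common value $c$.

If $c=0$, the monomial involves only the $\eta_i$, so its degree is at most $n$. If $c\geq2$, its degree is at least $2n>n+1$. Thus in degree $n+1$ the common kernel is
$$\mathcal F_{\mathbf 1}^{n+1}\oplus\bigoplus_{i=1}^n\eta_i\mathcal F^n_{\mathbf 1}.$$
Now apply Proposition 3.3 (ii).

(iii): This follows from (ii), as $D$ is a square matrix. ∎

The *gapped cohomology problem* has as input a rational Lie algebra with structure constants of modulus at most $1$, a degree $k$, and a positive integer $\gamma$ in unary. It is promised that either $H^k\neq0$ or the Laplacian in degree $k$ is at least $1/\gamma$. The task is to decide which case holds.

**Theorem 6.2.** *We have:*

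*(i) Deciding whether $H^k(\mathfrak g)\ne0$ for a rational Lie algebra $\mathfrak g$ is PSPACE-complete.*

*(ii) The gapped cohomology problem is QMA-complete.*

*Both statements remain true for solvable Lie algebras.*

**Proof.** (i): Combine Corollary 4.3, Lemma 6.1 (iii) and Lemma A.1.

(ii): We use the theorem of Grewal and Rudolph [13, Theorem 1.1] that QMA has perfect completeness over a fixed rational gate set. It states that every problem in QMA has a polynomial time uniform verifier $V$ with the following properties:

- The gates of $V$ are NOT, controlled NOT, Toffoli, and the tensor square of the Hadamard gate.
- On a positive instance, some witness is accepted with probability $1$.
- On a negative instance, every witness is accepted with probability at most $1-\delta$, where $1/\delta$ is polynomially bounded.

Let $\Pi_{\rm in}$ project onto the states in which all ancillas are $0$, and let $\Pi_{\rm out}$ project onto the accepting states. Both are products of projections on single qubits. So
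$$U:=\Pi_{\rm in}V^*\Pi_{\rm out}V\Pi_{\rm in}$$
is a circuit of contractions with entries in $\{0,1,\pm\frac12\}$. The operator $U$ is positive, and $\|U\|$ is the largest acceptance probability. After adding ancillas, we may assume that it acts on $n+3$ qubits with $n\geq2$. Apply Lemma 4.1 and form $\mathfrak g$. Its structure constants have modulus at most $1$.

On a positive instance $U$ has a nonzero fixed vector. Hence $\ker D\ne0$, and $H^{n+1}(\mathfrak g)\ne0$ by Lemma 6.1 (iii).

On a negative instance $\|T\|\le1$ and $\|T^{2L}\|\le1-\delta$. By (3.2) we have $D=1-\tau\otimes T$, where $\tau$ is the cyclic shift of $\mathbb C^n$. The Neumann series for $D^{-1}$ therefore converges, and
$$\|D^{-1}\|\le\sum_{j\ge0}\|T^j\|\le2L\sum_{j\ge0}(1-\delta)^j=\frac{2L}\delta .$$
By Lemma 6.1 (ii), $\widehat\Delta\ge\delta^2/(4L^2)$ in degree $n+1$. This proves hardness.

Containment in QMA is the usual energy estimate (cf. [5, 17]). The Laplacian of any input algebra is a sum of polynomially many monomials of bounded degree in creation and annihilation operators, with bounded coefficients. The Jordan–Wigner transformation writes it as $\sum_jc_jP_j$, with polynomially many Pauli strings $P_j$ and real $c_j$, where $c:=\sum_j|c_j|$ is polynomially bounded. The case $c=0$ is trivial.

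The verifier measures the degree of the witness and rejects unless it is $k$. It then chooses $j$ with probability $|c_j|/c$, measures $\operatorname{sgn}(c_j)P_j$, and accepts on the outcome $-1$. A state of degree $k$ and energy $E$ is accepted with probability $\frac12-\frac E{2c}$. The two promised cases are thus separated by $1/(2c\gamma)$, and standard amplification applies. ∎

## 7. Results and Conclusion

### 7.1 Summary of results

The central calculation is Proposition 3.3. It identifies the lowest cohomology of full support, apart from an explicit summand, with the fixed space of $T^n$. Together with the rotation symmetry, this makes the parity of a single Betti number record an arbitrary polynomial space computation.

Hence one evaluation of a Betti number of a 2-step nilpotent Lie algebra suffices to decide any problem in PSPACE, while all Betti numbers are computable in polynomial space. This settles question (i) of [1]. The same calculation gives the exact complexity of the problem shown to be NP-hard in [12], and of the cohomology of finite permutation groups.

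### 7.2 Directions for further analysis

The results leave three related problems open.

- The relations (3.1) generally have two terms. So the proof does not apply to the Dani–Mainkar algebras of graphs considered in [1], in which every relation is a single monomial.
- The proof controls one degree only, and says nothing about the complexity of the total Betti number.
- Deciding whether $b_k(\mathfrak n)\geq b$ for a nilpotent Lie algebra is PSPACE-complete under Turing reductions, by Theorem 5.1 and binary search. We have not shown that this threshold problem is complete under many-one reductions.

## Appendix: Linear Algebra in Polynomial Space

**Lemma A.1.** *The following are computable in polynomial space:*

*(i) the Betti numbers of a Lie algebra over $\mathbb Q$ or $\mathbb F_p$, and the dimensions of the basic cohomology of a 2-step nilpotent one;*

*(ii) the $k$-th Betti number of a finitely generated Sullivan algebra over $\mathbb Q$;*

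*(iii) $\dim H^k(G;\mathbb F_p)$ for a permutation group $G$.*

**Proof.** The rank of a matrix over $\mathbb Q$ or $\mathbb F_p$ is computable by uniform circuits of polynomial size and polylogarithmic depth [19], and hence in polylogarithmic space [4]. Suppose that the rows and columns of a matrix are indexed by strings of polynomial length, and that its entries have polynomial length and are computable in polynomial space. Running the rank algorithm, and recomputing each entry when it is needed, gives the rank in polynomial space.

In (i) and (ii) the cochain spaces have bases of monomials, and the entries of the differential are given by the Leibniz rule. Basic cohomology is the cokernel of a matrix of the same kind. In (iii) we use the bar complex, whose basis in degree $k$ is indexed by $G^k$. Membership of $G$ is a reachability question on permutations, so it is decidable in polynomial space. In each case the required dimension is the size of a basis minus at most two such ranks. ∎
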